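\documentclass[10pt,oneside]{amsart}
\usepackage[paper=a4paper,text={135mm,216mm},centering]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\def\sm{\smallsetminus}

\begin{document}

\title{Hyperbolic orbifolds and cosmetic surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct infinitely many closed hyperbolic $3$-orbifolds containing two inequivalent knots whose complements are homeomorphic with orientation preserved. Thus Gordon's cosmetic surgery conjecture does not extend to one-cusped hyperbolic orbifolds. The examples come from cosmetic crossing changes on hyperbolic knots in closed aspherical $3$-manifolds.
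\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Two distinct slopes on a boundary torus of an oriented $3$-manifold $X$ are called \emph{purely cosmetic} if the Dehn fillings along them are homeomorphic as oriented manifolds. By the theorem of Gordon and Luecke \cite{GL}, the meridian of a non-trivial knot in $S^3$ is never one of such a pair, and so knots in $S^3$ are determined by their complements. Gordon \cite{Gordon} (see also \cite[Problem~1.81]{Kirby}) conjectured a far-reaching generalization: if $X$ is compact and irreducible, $\partial X$ is a single torus, and $X\neq S^1\times D^2$, then purely cosmetic slopes always differ by an orientation-preserving homeomorphism of $X$. A proof for knot exteriors in $S^3$ was recently announced in \cite{OpenAI}, and the conjecture has been checked for many one-cusped hyperbolic manifolds \cite{FPS}.

In the other direction, Ren \cite{Ren} found hyperbolic manifolds, with any number of cusps greater than two, in which two inequivalent slopes on one cusp give the same oriented hyperbolic manifold. He also proved that his construction cannot produce an example with one cusp. We show that one cusp is enough if a cone singularity along a single circle is allowed. Here a homeomorphism of orbifolds is a homeomorphism of the underlying manifolds which respects the singular sets and their orders, and a knot in an orbifold is disjoint from the singular set.

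\begin{theorem}\label{thm:main}
There are infinitely many oriented hyperbolic $3$-orbifolds $X$ with the following properties.
\begin{enumerate}
\item $X$ has exactly one cusp, which is a torus cusp, and the singular set of $X$ is one circle.
\item There are slopes $\mu$ and $\mu'$ at distance one whose fillings $X(\mu)$ and $X(\mu')$ are hyperbolic, and are homeomorphic as oriented orbifolds.
\item No homeomorphism of $X$, of either orientation, takes $\mu$ to $\mu'$.
\end{enumerate}
Consequently, the closed hyperbolic orbifold $X(\mu)$ contains two knots whose complements are homeomorphic with orientation preserved, although no homeomorphism of $X(\mu)$ takes one knot to the other.
\end{theorem}

The source of these examples is of independent interest. A \emph{crossing circle} for a knot $k$ in an oriented $3$-manifold $M$ is the boundary $K$ of a disk which meets $k$ transversely in two points of opposite sign. Surgery on $K$ with slope $\pm1$ changes a crossing of $k$. The crossing change is \emph{nugatory} if $K$ bounds a disk in $M\sm k$. It is \emph{cosmetic} if it is not nugatory and an orientation-preserving homeomorphism of $M$ takes the new knot to $k$. The cosmetic crossing conjecture \cite[Problem~1.58]{Kirby} says that no knot in $S^3$ has a cosmetic crossing change. It is known, for instance, for fibered knots \cite{Kalfagianni} and for a large class of knots whose double branched covers are L-spaces \cite{LM}. It does not extend to aspherical manifolds.

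\begin{theorem}\label{thm:crossing}
Infinitely many closed oriented aspherical $3$-manifolds contain a hyperbolic knot with a cosmetic crossing change.
\end{theorem}

These theorems settle the two extensions just described, which to our knowledge had not been stated as conjectures in print. They do not settle Gordon's conjecture for manifolds or the cosmetic crossing conjecture in $S^3$. The knots of Theorem~\ref{thm:crossing} have infinite order in homology. Proposition~\ref{prop:sharp} shows that an example like ours with a knot of finite order would disprove Gordon's conjecture itself.

The argument has two parts. We first slide a knot along the fibers of a circle bundle over the Klein bottle. After half a turn the knot has crossed itself exactly once, and a symmetry of the bundle returns it to its initial position. (That sweeping a knot around an essential torus can force crossing changes is familiar from the theory of finite type invariants; see \cite{KL}.) We then prove that the knot, its crossing circle, and one fiber form a hyperbolic link. Thurston's hyperbolic Dehn surgery theorem and Mostow--Prasad rigidity turn this link into the required examples.

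\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:crossing}}\label{sec:proof}

Let $\Gamma$ be the group consisting of the following isometries of $\R^3$, where $i,j,l\in\Z$:
\begin{align*}
(x,y,z)&\longmapsto(x+i,\;y+j,\;z+l) &&\text{if $i+j$ is even},\\
(x,y,z)&\longmapsto(y+i,\;x+j,\;-z+l) &&\text{if $i+j$ is odd}.
\end{align*}
They all preserve orientation. A map of the second kind changes $x+y$ by an odd integer, so $\Gamma$ acts freely and is torsion-free. Note also that $\Gamma$ acts simply transitively on $\Z^3$. Let $N=\R^3/\Gamma$. The plane $z=0$ descends to a Klein bottle $S\subset N$, and the vertical lines descend to the fibers of a circle bundle $\pi\colon N\to S$ with section $S$.

For $u\in\R$, consider the three families of lines
\[
A_u=\R\times\Z\times(u+\Z),\qquad
B_u=\Z\times\R\times(-u+\Z),\qquad
C=(\tfrac12+\Z)^2\times\R.
\]
The group $\Gamma$ permutes the lines of $A_u\cup B_u$ transitively, and likewise those of $C$. Hence $A_u\cup B_u$ descends to one closed curve $k_u\subset N$, and $C$ descends to one fiber $c$. The curve $k_u$ is disjoint from $c$, and it is embedded unless $2u\in\Z$. We orient it using the positive $x$-direction on $A_u$ and the positive $y$-direction on $B_u$. Put $k=k_{1/8}$.

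The disk
\[
\widehat D=\{(t,t,z)\mid 2t^2+z^2\leq\tfrac1{16}\}
\]
projects to an embedded disk $D\subset N\sm c$. It meets $A_{1/8}\cup B_{1/8}$ only at $(0,0,\pm\frac18)$, and the two intersections have opposite signs. Thus $K=\partial D$ is a crossing circle for $k$. Let $\mu$ be the meridian of $K$ and let $\lambda$ be the longitude determined by $D$. We write $Z$ for the exterior of $k\cup c$ in $N$, and $E$ for the exterior of $k\cup c\cup K$.

Let $m$ be a meridian of $c$ and let $f$ be a fiber of $\pi$ on the boundary of a tubular neighborhood of $c$. For $p\geq2$, let $M_p$ be obtained from $N$ by surgery on $c$ along $pm+f$. It is Seifert fibered over the Klein bottle with one cone point of order $p$, and its Euler number is $\pm1/p$. The base orbifold is hyperbolic. Therefore $M_p$ is aspherical, and every homeomorphism between two of these manifolds is homotopic to a fiber-preserving one \cite[Theorem~3.9]{Scott}. It follows that the $M_p$ are pairwise non-homeomorphic. Since reversing orientation negates the Euler number, it also follows that
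\begin{equation}\label{eq:chiral}
\text{every homeomorphism of $M_p$ preserves orientation.}
\end{equation}

We regard $k$ and $K$ also as knots in $M_p$. Proposition~\ref{prop:crossing} shows that the crossing change at $K$ does not alter $k$, and Proposition~\ref{prop:hyperbolic} shows that $Z$ and $E$ are hyperbolic. Both theorems are then obtained by Dehn filling.

\begin{proposition}\label{prop:crossing}
Let $k'\subset M_p$ be obtained from $k$ by changing the crossing at $K$. Then an orientation-preserving homeomorphism of $M_p$ takes $k'$ to $k$.
\end{proposition}

\begin{proof}
Let $u$ decrease from $\frac18$ to $-\frac18$. The curve $k_u$ is embedded except when $u=0$. At that moment the lines of $A_0$ and $B_0$ meet in $\Z^3$, which is a single $\Gamma$-orbit. So exactly two strands pass through each other, and they do so along the vertical arc in $D$ joining the points $(0,0,\pm\frac18)$. Hence $k'$ is isotopic to $k_{-1/8}$.

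The translation by $(0,0,\frac12)$ normalizes $\Gamma$, so it descends to an orientation-preserving homeomorphism $\sigma$ of $N$. Since $-u+\frac12\equiv-(u+\frac12)$ modulo $\Z$, we have $\sigma(k_u)=k_{u+1/2}$. In particular $\sigma(k_{-1/8})=k_{3/8}$, and letting $u$ run from $\frac38$ to $\frac18$ gives an isotopy from this knot to $k$.

Both isotopies take place outside a fixed tubular neighborhood of $c$. The map $\sigma$ preserves this neighborhood and acts on its boundary by a translation, so it fixes every slope there. Hence the resulting homeomorphism extends over the surgery solid torus of $M_p$.
\end{proof}

From now on $\mu'$ denotes the slope $\mu\pm\lambda$ along which surgery on $K$ produces $k'$.

We need Thurston's theorem in the form which allows non-primitive filling classes. Let $T$ be a boundary torus of a $3$-manifold, let $v\in H_1(T)$ be primitive, and let $n\geq1$. \emph{Filling along $nv$} means attaching a solid torus with meridian $v$ whose core is singular of order $n$, or non-singular if $n=1$. A compact orbifold is called \emph{hyperbolic} if its interior has a complete hyperbolic structure of finite volume.

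\begin{theorem}[{\cite{Thurston-notes}; see also \cite{DM}}]\label{thm:thurston}
Let $Y$ be a compact orientable hyperbolic $3$-manifold with boundary tori $T_1,\ldots,T_r$. There are finite sets $F_i\subset H_1(T_i)$ such that filling any subcollection of the $T_i$, each along a class outside $F_i$, yields a hyperbolic orbifold.
\end{theorem}

To apply it to $E$, we first locate $K$ in $\pi_1(Z)$.

\begin{lemma}\label{lem:class}
No non-zero power of $K$ is conjugate into a peripheral subgroup of $\pi_1(Z)$. In particular, $K$ is non-trivial in $\pi_1(Z)$. Moreover, $K$ is not a proper power.
\end{lemma}

\begin{proof}
An element of the kernel of $\pi_1(Z)\to\Gamma$ lifts to a loop in $\R^3$. This loop has a linking number with each line of $A_{1/8}\cup B_{1/8}\cup C$. Conjugating the element moves the loop by an element of $\Gamma$, which permutes these linking numbers up to sign. The knot $K$ lifts to $\partial\widehat D$, which has linking number $\pm1$ with two lines and $0$ with all the others.

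Longitudes of $k$ and $c$ map to non-trivial translations in $\Gamma$. Thus a peripheral element in the kernel is a power of a meridian, and so has non-zero linking number with at most one line. This proves the first assertion. If $K=g^w$, then $g$ lies in the kernel because $\Gamma$ is torsion-free. Hence $w$ divides all the linking numbers of $\partial\widehat D$, and $w=\pm1$.
\end{proof}

\begin{proposition}\label{prop:hyperbolic}
The manifolds $Z$ and $E$ are hyperbolic.
\end{proposition}

\begin{proof}
We use Thurston's hyperbolization theorem \cite{Thurston-bull}: a compact orientable $3$-manifold with non-empty toral boundary is hyperbolic if it is irreducible, it is not Seifert fibered, and every incompressible torus in it is boundary-parallel.

In $\R^3/\Z^3$, the lines of $A_{1/8}\cup B_{1/8}\cup C$ descend to three disjoint circles parallel to the coordinate axes. Their complement is the complement of the Borromean rings (see, for example, \cite{HP}), which is hyperbolic. The subgroup $\Gamma\cap\Z^3$ has index two in both $\Gamma$ and $\Z^3$. So $Z$ has a hyperbolic double cover, and is therefore hyperbolic.

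Since $K$ is non-trivial in $\pi_1(Z)$, it does not lie in a ball, and $E$ is irreducible. A Dehn filling of a Seifert fibered space is Seifert fibered or reducible, so $E$ is not Seifert fibered. It remains to prove that every incompressible torus $T\subset E$ is boundary-parallel.

The surface $P=D\cap E$ is a pair of pants, bounded by $\lambda$ and two meridians of $k$. Isotope $T$ to meet $P$ transversely in as few circles as possible. By an innermost disk argument, each of these circles is essential in $P$, and hence parallel to a component of $\partial P$.

\smallskip
\emph{Case 1: $T\cap P\neq\varnothing$.}
Every component of $\partial P$ is non-trivial in $\pi_1(Z)$, so $T$ does not lie in a ball in $Z$. As $Z$ is hyperbolic, $T$ is either boundary-parallel in $Z$ or bounds a solid torus $V\subset Z$. In the first situation $K$ cannot lie in the collar cut off by $T$, by Lemma~\ref{lem:class}. So $T$ is boundary-parallel in $E$.

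In the second situation $K\subset V$, because $T$ is incompressible in $E$. Since $K$ is non-trivial and is not a proper power, it generates $\pi_1(V)$. If a circle of $T\cap P$ were parallel in $P$ to a meridian of $k$, that meridian would be conjugate to a non-zero power of $K$, contrary to Lemma~\ref{lem:class}. So all the circles are parallel to $\lambda$. The one closest to $\lambda$ cuts off an annulus of $P$ which lies in $V$. Along this annulus, $K$ is isotopic in $V$ to a simple closed curve on $\partial V$ which generates $\pi_1(V)$. Thus $K$ is a core of $V$, and again $T$ is boundary-parallel in $E$.

\smallskip
\emph{Case 2: $T\cap P=\varnothing$.}
Now $T$ is an incompressible torus in the exterior of $k\cup D\cup c$. Collapse $D$ to the arc joining its two intersections with $k$, and then shrink that arc to a point. This identifies the exterior with the exterior $W$ of $k_0\cup c$, where the singular curve $k_0$ is viewed as a graph with one vertex and two edges.

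The graph $k_0$ lies in $S$, and $S\sm k_0$ is an open square centered at $\pi(c)$. Let $S_1$ be a regular neighborhood of $k_0$ in $S$. It is a Klein bottle with one hole. As a neighborhood of $k_0$ in $N$, take the points over $S_1$ with $|z|\leq\delta$ modulo $\Z$, for a small $\delta>0$. Then
\[
W=U\cup_F H.
\]
Here $U\cong T^2\times I$ is the part of $W$ over the disk $\overline{S\sm S_1}$, and it is a collar of the boundary torus around $c$. The part $H$ is the $I$-bundle over $S_1$ given by $\delta\leq z\leq1-\delta$. The annulus $F$ is the part of $H$ over $\partial S_1$. Its core is a meridian of $c$, and it is incompressible in both $U$ and $H$.

Isotope $T$ in $W$ to minimize its intersection with $F$. Then all circles of intersection are essential in both $T$ and $F$. The handlebody $H$ contains no incompressible torus, so each component of $T\cap H$ is an incompressible annulus with boundary in $F$. In an $I$-bundle, such an annulus is either parallel into $F$ or isotopic to a surface transverse to the $I$-fibers (compare \cite[Section~3]{Waldhausen}). The first possibility contradicts minimality. In the second the annulus would cover $S_1$, which is impossible since $\chi(S_1)=-1$. Hence $T\subset U$, and $T$ is parallel to the boundary torus around $c$.
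\end{proof}

The last ingredient is standard for manifolds, and the usual proof works for orbifolds.

\begin{lemma}\label{lem:slopes}
Let $X$ be a compact oriented hyperbolic $3$-orbifold whose boundary is a single torus disjoint from the singular set. Then every orientation-preserving homeomorphism $g$ of $X$ fixes every slope on $\partial X$.
\end{lemma}

\begin{proof}
Let $|X|$ be the underlying manifold. The kernel of $H_1(\partial X;\Q)\to H_1(|X|;\Q)$ is a line, and $g$ preserves it. So $g$ acts on $H_1(\partial X)$ by an element of $\mathrm{SL}_2(\Z)$ which fixes a slope.

By Mostow--Prasad rigidity, the outer automorphism group of the orbifold fundamental group of $X$ is finite. The subgroup $\pi_1(\partial X)$ is the full stabilizer of a parabolic point, so it is its own normalizer. Hence the action of $g$ on $H_1(\partial X)$ has finite order. An element of $\mathrm{SL}_2(\Z)$ of finite order which fixes a slope is $\pm I$.
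\end{proof}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:crossing}]
The exteriors of $k$ and of $k\cup K$ in $M_p$ are obtained from $Z$ and $E$ by filling along $pm+f$. By Proposition~\ref{prop:hyperbolic} and Theorem~\ref{thm:thurston}, both are hyperbolic for all large $p$. So $k$ is a hyperbolic knot in $M_p$. The exterior of $k\cup K$ has incompressible boundary, so $K$ bounds no disk in $M_p\sm k$. By Proposition~\ref{prop:crossing}, the crossing change at $K$ is cosmetic. We have already seen that the manifolds $M_p$ are aspherical and pairwise non-homeomorphic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X=X_{p,n}$ be obtained from $E$ by filling along $pm+f$ and along $n$ times the meridian of $k$, where $n\geq 2$. Its boundary is the torus around $K$, and its singular set is the circle $k$, of order $n$. The orbifold $X(\mu)$ is obtained from $Z$ by the same two fillings. By Proposition~\ref{prop:hyperbolic} and Theorem~\ref{thm:thurston}, both $X$ and $X(\mu)$ are hyperbolic when $p$ and $n$ are large. This gives (1). Different values of $n$ give non-homeomorphic orbifolds.

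The orbifolds $X(\mu)$ and $X(\mu')$ both have underlying oriented manifold $M_p$. Their singular sets are $k$ and $k'$ respectively, each of order $n$. Proposition~\ref{prop:crossing} therefore gives an orientation-preserving homeomorphism
\[
\varphi\colon X(\mu')\longrightarrow X(\mu).
\]
Since $\mu'=\mu\pm\lambda$ is at distance one from $\mu$, this proves (2).

Suppose that a homeomorphism $g$ of $X$ takes $\mu$ to $\mu'$. It extends to a homeomorphism $X(\mu)\to X(\mu')$. Composing with $\varphi$, we get a homeomorphism of $M_p$, which preserves orientation by \eqref{eq:chiral}. Hence $g$ preserves orientation. This contradicts Lemma~\ref{lem:slopes} and proves (3).

Finally, let $K'\subset X(\mu)$ be the image under $\varphi$ of the core of the solid torus attached along $\mu'$. The exteriors of $K$ and $K'$ are both identified with $X$ as oriented orbifolds, and their meridians are $\mu$ and $\mu'$. A homeomorphism of $X(\mu)$ taking $K$ to $K'$ would induce a homeomorphism of $X$ taking $\mu$ to $\mu'$, which is excluded by (3).
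\end{proof}

The singular set cannot simply be erased from these examples, because $K$ bounds the disk $D$ in $M_p$. One might instead try to replace it by a non-trivial surgery on $k$. Our last proposition shows that this would succeed if $k$ had finite order in homology. Our knot does not: the homomorphism $\Gamma\to\Z$ given by $i+j$ vanishes on $m$ and $f$ and takes the value $2$ on $k$, so $k$ has infinite order in $H_1(M_p)$.

\begin{proposition}\label{prop:sharp}
Let $j$ be a knot in a closed oriented $3$-manifold $M$ which has finite order in $H_1(M)$. Suppose that $j$ has a cosmetic crossing change with crossing circle $J$, and that the exterior $Y$ of $j\cup J$ is hyperbolic. Then Gordon's conjecture fails for some one-cusped hyperbolic manifold.
\end{proposition}

\begin{proof}
Let $\alpha$ be the meridian of $J$, let $\ell$ be the longitude given by the crossing disk, and let $\alpha'=\alpha\pm\ell$ be the slope of the crossing change. Let $T$ be the boundary torus of $Y$ around $j$. By hypothesis there is an orientation-preserving homeomorphism $\psi\colon Y(\alpha)\to Y(\alpha')$ which fixes the meridional slope on $T$.

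Tubing the two punctures of the crossing disk along $j$ shows that $\ell$ is null-homologous in $Y$. So $\alpha$ and $\alpha'$ are homologous in $Y$, and the same slope on $T$ is rationally null-homologous in $Y(\alpha)$ and in $Y(\alpha')$. This slope is fixed by $\psi$. It is not the meridian, since $j$ has finite order. Thus $\psi$ acts on $H_1(T)$ by an element of $\mathrm{SL}_2(\Z)$ fixing two distinct slopes, that is, by $\pm I$. Hence $\psi$ extends over every Dehn filling of $T$.

By Theorem~\ref{thm:thurston}, we can fill $T$ to obtain a one-cusped hyperbolic manifold. The slopes $\alpha$ and $\alpha'$ on its boundary are purely cosmetic, and by Lemma~\ref{lem:slopes} no orientation-preserving homeomorphism takes one to the other.
\end{proof}

\begin{thebibliography}{Wal68}

\bibitem[DM94]{DM}
William D. Dunbar and G. Robert Meyerhoff, \emph{Volumes of hyperbolic $3$-orbifolds}, Indiana Univ. Math. J. \textbf{43} (1994), 611--637.

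\bibitem[FPS25]{FPS}
David Futer, Jessica S. Purcell, and Saul Schleimer, \emph{Excluding cosmetic surgeries on hyperbolic $3$-manifolds}, J. Comput. Geom. \textbf{16} (2025); arXiv:2403.10448.

\bibitem[GL89]{GL}
Cameron McA. Gordon and John Luecke, \emph{Knots are determined by their complements}, J. Amer. Math. Soc. \textbf{2} (1989), 371--415.

\bibitem[Gor91]{Gordon}
Cameron McA. Gordon, \emph{Dehn surgery on knots}, Proceedings of the International Congress of Mathematicians (Kyoto, 1990), Math. Soc. Japan, Tokyo, 1991, pp.~631--642.

\bibitem[HP24]{HP}
Connie On Yu Hui and Jessica S. Purcell, \emph{On the geometry of rod packings in the $3$-torus}, Bull. Lond. Math. Soc. \textbf{56} (2024).

\bibitem[Kal12]{Kalfagianni}
Efstratia Kalfagianni, \emph{Cosmetic crossing changes of fibered knots}, J. Reine Angew. Math. \textbf{669} (2012), 151--164.

\bibitem[Kir97]{Kirby}
Robion Kirby, \emph{Problems in low-dimensional topology}, Geometric topology (Athens, GA, 1993), AMS/IP Stud. Adv. Math., vol.~2, Amer. Math. Soc., Providence, RI, 1997, pp.~35--473.

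\bibitem[KL01]{KL}
Paul Kirk and Charles Livingston, \emph{Knot invariants in $3$-manifolds and essential tori}, Pacific J. Math. \textbf{197} (2001), 73--96.

\bibitem[LM17]{LM}
Tye Lidman and Allison H. Moore, \emph{Cosmetic surgery in L-spaces and nugatory crossings}, Trans. Amer. Math. Soc. \textbf{369} (2017), 3639--3654.

\bibitem[Ope26]{OpenAI}
OpenAI, \emph{Purely cosmetic surgery on knots in the three-sphere}, preprint, github.com/openai/math, 2026.

\bibitem[Ren26]{Ren}
Qiuyu Ren, \emph{Families of cosmetic surgeries}, arXiv:2604.02672, 2026.

\bibitem[Sco83]{Scott}
Peter Scott, \emph{The geometries of $3$-manifolds}, Bull. London Math. Soc. \textbf{15} (1983), 401--487.

\bibitem[Thu78]{Thurston-notes}
William P. Thurston, \emph{The geometry and topology of three-manifolds}, lecture notes, Princeton University, 1978.

\bibitem[Thu82]{Thurston-bull}
William P. Thurston, \emph{Three-dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. (N.S.) \textbf{6} (1982), 357--381.

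\bibitem[Wal68]{Waldhausen}
Friedhelm Waldhausen, \emph{On irreducible $3$-manifolds which are sufficiently large}, Ann. of Math. (2) \textbf{87} (1968), 56--88.

\end{thebibliography}

\end{document}
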